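# The exact minimax risk for the mixing density of a power series mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roueff and Rydén found the order of the minimax $L^2$ risk for the mixing density of a power series mixture, for smoothness $\alpha\ge1$. They found the constant only for Poisson mixtures. We determine the exact asymptotic risk for every $\alpha>0$ and for all families satisfying their submultiplicativity condition. When the radius of convergence is finite, the constant is given by an arithmetic–geometric mean. A projected maximum likelihood estimator attains it, and the classical projection estimator does not. We also find the exact risk on Sobolev balls, for negative binomial mixtures on their whole parameter space, and for Poisson mixtures on the half-line.

## 1. Introduction

### 1.1 Setting

Let $a_0=1$ and $a_k>0$, and let $Z(\theta)=\sum_k a_k\theta^k$ have radius of convergence $R\in(0,\infty]$. Fix a bounded interval $I=[a,b]$ with $0\le a<b\le R$. If $b=R$, mixing measures live on $[a,b)$. For a finite signed measure or an integrable function $\mu$ on $I$, put
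$$\pi_\mu(k)=a_k\int \frac{\theta^k}{Z(\theta)}\,d\mu(\theta),\qquad k=0,1,\dots$$
We observe $n$ independent draws from $\pi_f$, where $f$ is an unknown probability density. Their empirical mass function is $\hat\pi$. With $\|\cdot\|$ the norm of $L^2(I)$, the minimax risk over a class $\mathcal F$ is
$$\mathcal R_n(\mathcal F)=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|^2 .$$

Let $V_m=\{p/Z: p\text{ a polynomial of degree}<m\}$. For $\alpha,C>0$ and integers $r,s\ge1$, consider the classes of probability densities
$$\mathcal C(\alpha,C,r)=\{f:\operatorname{dist}(f,V_m)\le C(m+1)^{-\alpha}\text{ for all }m\ge r\},$$
$$\mathcal W(s,C)=\{f\in H^s(a,b):\|f^{(s)}\|\le C\}.$$
The first is the class used by Roueff and Rydén [RR]. Their *projection estimator* $\hat f_{m,n}\in V_m$ is defined by
$$\langle \hat f_{m,n},p/Z\rangle=\sum_k p_k\hat\pi(k)/a_k\qquad\text{for all }p=\sum_{k<m}p_k\theta^k. \tag{1}$$

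### 1.2 Previous results

Hengartner [H] proved that for Poisson mixtures the minimax risk on Sobolev balls has order $(\log n/\log\log n)^{-2s}$. Loh and Zhang [LZ] obtained rates for other power series families.

The main theorem of [RR], Theorem 3, assumes $b<R$. It gives an upper bound on $\mathcal C(\alpha,C,r)$, and a lower bound when $\alpha\ge1$. The two are shown to have the same order under the condition
$$a_{k+l}\le c_0a_ka_l\qquad(k,l\ge0). \tag{A2}$$
For $\alpha>1$, Corollaries 1 and 2 of [RR] give the following information on constants.

* For Poisson mixtures the risk is asymptotic to $C^2(\log n/\log\log n)^{-2\alpha}$, and the projection estimator attains it.
* If $R<\infty$ and (A2) holds, the risk lies asymptotically between $C^2(\kappa_+\log n)^{-2\alpha}$ and $C^2(\kappa_-\log n)^{-2\alpha}$. With $\gamma=(2+a+b)/(b-a)$, the constants are
$$\kappa_+=\frac1{\log(R/b)},\qquad \kappa_-=\frac1{\log\big[(\gamma+\sqrt{\gamma^2+1})^2\max(1,bR)\big]}.$$

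Rebafka and Roueff [ReR] extended the method to continuous mixands. Poisson mixtures on $(0,\infty)$ were left open in [RR, §8.2]; Comte and Genon-Catalot [CG] later proved upper and lower bounds on the rate there. Lee and Kennedy [LK] recently found pointwise rates for binomial mixtures. To my knowledge, the Poisson result above is the only exact constant previously known for the problems treated here.

### 1.3 New results

We use one of two hypotheses:

* **(H1)** $R<\infty$ and $a_k^{1/k}\to1/R$.
* **(H2)** $R=\infty$ and (A2) holds.

By Fekete's lemma, (A2) implies (H1) when $R<\infty$. So every family satisfying (A2) is covered.

Let $v(x)=\sqrt{(x-a)(b-x)}$, and let AGM denote the arithmetic–geometric mean. Under (H1) put
$$q(x)=\Big(1-\frac xR\Big)\Big(1-\frac{ax}{bR}\Big),\qquad A=\frac1\pi\operatorname{AGM}\Big(1-\frac aR,\ \frac{b-a}{\sqrt{bR}}\Big),\qquad \Lambda_n=A\log n .$$
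Under (H2) put $q\equiv1$ and $\Lambda_n=\min\{k:a_k<1/n\}$. In both cases define
$$N_n=\frac{\Lambda_n}{\sqrt{q(a)}},\qquad S_n=\frac{\Lambda_n}{\max_I v\sqrt q}.$$

If $b<R$, let $\hat\mu$ maximize the likelihood over all probability measures on $I$; a maximizer exists by weak compactness. If $b=R$, let $\hat\mu$ be a probability measure minimizing $\|\pi_{\hat\mu}-\hat\pi\|_{\ell^2}$ to within $n^{-1/2}$. Write $P_m\hat\mu=\sum_j(\int e_j\,d\hat\mu)e_j$, where $(e_j)$ is an orthonormal basis of $V_m$.

**Theorem 1.** *Assume (H1) or (H2).*

*(i) For all $\alpha,C>0$ and $r\ge1$,*
$$\mathcal R_n(\mathcal C(\alpha,C,r))\sim C^2N_n^{-2\alpha}.$$

*(ii) If $b<R$, then for all $s\ge1$ and $C>0$,*
$$\mathcal R_n(\mathcal W(s,C))\sim C^2S_n^{-2s}.$$

*(iii) There are integers $m_n\sim N_n$, depending only on $(a_k)$ and $I$, such that for all large $n$ and every density $f\in L^2(I)$,*
$$\mathbb E_f\|P_{m_n}\hat\mu-f\|^2\le\operatorname{dist}(f,V_{m_n})^2+e^{-\sqrt{\Lambda_n}} .$$
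*Thus one estimator attains (i) for all $\alpha,C,r$ simultaneously.*

For example, for negative binomial mixtures on the whole parameter space $[0,1)$, the risk in (i) is asymptotic to $C^2(\pi/\log n)^{2\alpha}$. For Poisson mixtures on Sobolev balls, (ii) gives
$$\mathcal R_n(\mathcal W(s,C))\sim C^2\Big(\frac{(b-a)\log\log n}{2\log n}\Big)^{2s}.$$

Under (H1) we have $N_n=\kappa\log n$, where $\kappa=A/\sqrt{q(a)}$. No choice of order lets the projection estimator reach this constant.

**Theorem 2.** *Assume (H1) and $b<R$. Then*
$$\inf_m\sup_{f\in\mathcal C(\alpha,C,r)}\mathbb E_f\|\hat f_{m,n}-f\|^2\sim C^2(\kappa_0\log n)^{-2\alpha},\qquad \frac1{\kappa_0}=2\operatorname{arcosh}\frac{2\sqrt{bR}+a+b}{b-a}.$$
*Always $\kappa_0<\kappa$, and $\kappa/\kappa_0$ is unbounded as $I$ varies.*

For geometric mixtures on $[0.5,0.9]$, the bounds of [RR] are $\kappa_-\approx0.176$ and $\kappa_+\approx9.49$. The true values are $\kappa\approx0.244$ and $\kappa_0\approx0.179$.

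**Theorem 3.** *For Poisson mixtures on $(0,\infty)$, with $V_m$ and $\mathcal C$ defined in $L^2(0,\infty)$, and for all $\alpha,C>0$ and $r\ge1$,*
$$\mathcal R_n(\mathcal C(\alpha,C,r))\sim C^2(2/\log n)^{2\alpha}.$$

Finally, the restriction $\alpha\ge1$ in [RR] can be removed with no regularity assumption on $(a_k)$.

**Theorem 4.** *Let $b<R$. If $m_n'\to\infty$ and $n\sum_{k\ge m_n'}\pi_{\mathbf 1_I}(k)\to0$, then for all $\alpha,C>0$ and $r\ge1$,*
$$\mathcal R_n(\mathcal C(\alpha,C,r))\ge(1-o(1))\,C^2(m_n')^{-2\alpha}.$$
*Moreover, part (c) of [RR, Theorem 3] holds for every $\alpha>0$.*

The formulas have a simple interpretation. Near $x$, the data resolve oscillations up to angular frequency $\Lambda_n/(v(x)\sqrt{q(x)})$. The upper bounds come from analytic continuation of a Cauchy transform. The lower bounds come from bounded oscillations that just exceed this frequency at the least favourable point.

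Several ingredients have precedents. Two-point arguments give exact constants in bias-dominated deconvolution [BT]. Analytic continuation of generating functions is used for mixtures in [PSW]. Discretizing Green potentials by Blaschke products is standard in the theory of widths [FM]. A fixed polynomial factor is used to damp endpoint behaviour in [LK].

## 2. Preliminaries

Constants implicit in $\lesssim$ do not depend on $n$, $k$ or $f$. For the potential theory used below, see [Ra].

Put $J(\xi)=\frac{a+b}2+\frac{b-a}2\cosh\xi$. Each $z\notin I$ equals $J(t+i\varphi)$ for a unique $t=G(z)>0$, and
$$\cosh G(z)=\frac{|z-a|+|z-b|}{b-a}. \tag{2}$$
The map $\zeta(z)=e^{-t-i\varphi}$ sends $\hat{\mathbb C}\setminus I$ conformally onto the unit disc.

Uniformly in $z$ and in polynomials $p$ of degree $<m$,
$$|p(z)|\le e^{mG(z)+o(m)}\|p/Z\|. \tag{3}$$
Indeed, for $a<b'<b$, Nikolskii's inequality gives $\max_{[a,b']}|p|\le m(b'-a)^{-1/2}Z(b')\|p/Z\|$. The Bernstein–Walsh inequality for $[a,b']$, with $b'$ arbitrarily close to $b$, gives $\max_I|p|\le e^{o(m)}\|p/Z\|$. The same inequality for $I$ then gives (3).

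For $\rho>b$ define
$$q_\rho(z)=\Big(1-\frac{az}{\rho^2}\Big)\Big(1-\frac{bz}{\rho^2}\Big),\qquad A_\rho=\frac1\pi\operatorname{AGM}\Big(1-\frac{ab}{\rho^2},\frac{b-a}\rho\Big).$$
At $\rho=\sqrt{bR}$ these expressions equal $q$ and $A$. Let $I^*=[\rho^2/b,\rho^2/a]\subset\hat{\mathbb C}$.

**Lemma 1.** *There is a continuous function $U$ on $\hat{\mathbb C}$, harmonic off $I\cup I^*$, equal to $0$ on $I$, to $1$ on $I^*$ and to $1/2$ on $|z|=\rho$. Uniformly in $\varphi$,*
$$\lim_{t\downarrow0}\frac{U(J(t+i\varphi))}t=\frac{A_\rho}{\sqrt{q_\rho(J(i\varphi))}}. \tag{4}$$

*Proof.* On the complement of the two slits put
$$U(z)=A_\rho\operatorname{Re}\int_b^z\frac{du}{\sqrt{(u-a)(u-b)q_\rho(u)}},$$
with the root positive on $(b,\rho^2/b)$. The integrand is purely imaginary along both slits. Hence its period is purely imaginary, and $U$ is single-valued, harmonic, and constant on each slit.

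Let $R_*=\rho^2/b$. The substitution $u=(b+R_*y^2)/(1+y^2)$ turns the integral from $b$ to $R_*$ into
$$2\sqrt{R_*}\int_0^\infty\frac{dy}{\sqrt{\big(b-a+(R_*-a)y^2\big)\big(1-a/R_*+(1-a/b)y^2\big)}} .$$
This equals $1/A_\rho$ by Gauss's formula
$$\int_0^\infty\frac{dy}{\sqrt{(c_1+d_1y^2)(c_2+d_2y^2)}}=\frac{\pi}{2\operatorname{AGM}(\sqrt{c_1d_2},\sqrt{c_2d_1})}.$$
So $U=1$ on $I^*$. Uniqueness for the Dirichlet problem gives $U(\rho^2/\bar z)=1-U(z)$, whence $U=1/2$ on the circle.

Finally, substituting $u=J(\xi)$ gives, for small $t$,
$$U(J(t+i\varphi))=A_\rho\int_0^t\operatorname{Re}\,q_\rho(J(\tau+i\varphi))^{-1/2}\,d\tau,$$
which proves (4). ∎

**Lemma 2.** *Assume (H2), and fix $\eta\in(0,1)$ and $K>1$. For large $n$,*
$$na_k\ge K^{\Lambda_n}\ \text{ if }k\le(1-\eta)\Lambda_n,\qquad na_k\le K^{-k}\ \text{ if }k\ge(1+\eta)\Lambda_n .$$

*Proof.* We have $\Lambda_n\to\infty$ and $a_{\Lambda_n}<1/n\le a_{\Lambda_n-1}$. By (A2), $1/(na_k)\le c_0a_{\Lambda_n-1-k}$ in the first range, and $na_k\le c_0a_{k-\Lambda_n}$ in the second. The indices on the right are at least $\eta\Lambda_n-1$ and $\eta k/(1+\eta)$, respectively. Now use $a_j^{1/j}\to0$. ∎

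## 3. Upper bounds in Theorem 1

Let $\sigma=\hat\mu-f\,d\theta$, and define
$$y_k=\int\frac{\theta^k}{Z(\theta)}\,d\sigma=\frac{\pi_\sigma(k)}{a_k},\qquad F(z)=\int\frac{d\sigma(\theta)}{Z(\theta)(z-\theta)} .$$
Since $Z\ge1$, we have $|F(z)|\le2/\operatorname{dist}(z,I)$. For $|z|>b$ we have $F(z)=\sum_k y_kz^{-k-1}$. All estimates in this section are uniform in the density $f$.

### 3.1 The moments

Suppose $b=R$. Since $\mathbb E\|\hat\pi-\pi_f\|_{\ell^2}^2\le1/n$, the triangle inequality gives
$$\mathbb E\|\pi_\sigma\|_{\ell^2}^2\le9/n,\qquad\text{so}\qquad \mathbb Ey_k^2\le9/(na_k^2). \tag{5}$$

Suppose $b<R$. We claim that
$$\mathbb Ey_k^2\lesssim\frac{\Lambda_nb^k}{na_k}. \tag{6}$$
Write $u=\pi_f(k)$, so that $u\le a_kb^k$. Size-biasing the binomial distribution and applying Jensen's inequality gives
$$\mathbb E\Big[\hat\pi(k)\log\frac{\hat\pi(k)}u\Big]=u\,\mathbb E\log\frac{1+\operatorname{Bin}(n-1,u)}{nu}\le u\log\Big(1+\frac1{nu}\Big)\le\frac{\min(1,\sqrt{na_kb^k})}n .$$
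Summing over $k$ yields $\mathbb E\,\mathrm{KL}(\hat\pi\|\pi_f)\lesssim\Lambda_n/n$. Here we use the geometric decay of $a_kb^k$ under (H1), and Lemma 2 under (H2).

By definition, $\mathrm{KL}(\hat\pi\|\pi_{\hat\mu})\le\mathrm{KL}(\hat\pi\|\pi_f)$. Squared Hellinger distance is at most KL, so $H=\|\sqrt{\pi_{\hat\mu}}-\sqrt{\pi_f}\|_{\ell^2}$ satisfies $H^2\le4\,\mathrm{KL}(\hat\pi\|\pi_f)$. Finally $\pi_\sigma(k)^2\le4a_kb^kH^2$, which proves (6).

### 3.2 The Cauchy transform

**Lemma 3.** *Fix $\varepsilon>0$. For each sufficiently small $t>0$, and then for all large $n$ and all $\varphi$,*
$$\big(\mathbb E|F(z)|^2\big)^{1/2}\le\exp\Big(-\frac{t\Lambda_n}{\sqrt{q(x)+\varepsilon}}\Big),\qquad z=J(t+i\varphi),\quad x=J(i\varphi).$$

*Proof under (H1).* Choose $\rho>\sqrt{bR}$ so close to $\sqrt{bR}$ that $A_\rho/\sqrt{q_\rho}>A/\sqrt{q+\varepsilon}$ throughout $I$. Let
$$D=\max_{|z|=\rho}|F(z)|\le\sum_k|y_k|\rho^{-k-1}.$$
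By (5) or (6), (H1) and Minkowski's inequality, $\mathbb ED^2\lesssim(\log n)/n$.

Fix a small $\eta>0$. On $\{U=\eta\}$, $|F|$ is bounded by a deterministic constant $K_\eta\ge1$. The maximum principle for $\log|F|$ on $\{|z|<\rho,\ U>\eta\}$ gives
$$|F(z)|\le K_\eta D^{(U(z)-\eta)/(1/2-\eta)} .$$
The exponent lies in $[0,1]$, so Jensen's inequality applies. Since $\eta$ is arbitrary,
$$(\mathbb E|F(z)|^2)^{1/2}\le n^{-U(z)+o(1)}$$
uniformly on compact subsets of $\{|z|<\rho\}\setminus I$. The lemma follows from (4) and the strict inequality in the choice of $\rho$.

*Proof under (H2).* For $z=J(\xi)$ with $\xi=t+i\varphi$, and $\theta=J(i\psi)$, we have
$$\frac1{z-\theta}=\frac2{(b-a)\sinh\xi}\Big(1+2\sum_{j\ge1}e^{-j\xi}\cos j\psi\Big).$$
Choose $\eta>0$ with $1-\eta>(1+\varepsilon)^{-1/2}$, and truncate at $m=\lfloor(1-\eta)\Lambda_n\rfloor$. The remainder contributes $O(e^{-mt})$ to $F(z)$.

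The truncated sum is a polynomial in $\theta$ of degree at most $m$. By the Chebyshev recurrence, its coefficients are $O(K_0^m)$ for a fixed $K_0$. By (6) and Lemma 2, its contribution has root mean square $O(K^{-\Lambda_n})$ for every $K$. ∎

### 3.3 Approximation classes

Fix $\delta\in(0,1)$ and let $m=\lfloor(1-\delta)N_n\rfloor$. Cauchy's formula gives
$$\int \frac pZ\,d\sigma=\frac1{2\pi i}\oint_{G=t}p(z)F(z)\,dz .$$
Take the supremum over unit vectors $p/Z\in V_m$, and use (3) and Lemma 3. Since $q\le q(a)$ on $I$,
$$(\mathbb E\|P_m\sigma\|^2)^{1/2}\le\exp\Big(mt-\frac{t\Lambda_n}{\sqrt{q(a)+\varepsilon}}+o(\Lambda_n)\Big).$$
If $\varepsilon$ is small, this is eventually at most $e^{-c\Lambda_n}$, with $c=c(\delta)>0$.

Letting $\delta=\delta_n\to0$ sufficiently slowly gives $m_n\sim N_n$ with $\mathbb E\|P_{m_n}\sigma\|^2\le e^{-\sqrt{\Lambda_n}}$. Since
$$\|P_m\hat\mu-f\|^2=\operatorname{dist}(f,V_m)^2+\|P_m\sigma\|^2,$$
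this proves (iii) and the upper bound in (i).

### 3.4 Sobolev classes

The space $H^s(a,b)$ embeds compactly in $L^2$. So there is an orthonormal basis $(e_j)$ of $L^2$, with numbers $0\le\lambda_j\to\infty$, such that
$$\|f^{(s)}\|^2=\sum_j\lambda_j^{2s}\langle f,e_j\rangle^2\qquad(f\in H^s).$$
The $e_j$ solve $(-1)^se_j^{(2s)}=\lambda_j^{2s}e_j$, so they are entire. Let $Q_\lambda$ be the projection onto the span of those $e_j$ with $\lambda_j\le\lambda$. On $\mathcal W(s,C)$ we have $\|f-Q_\lambda f\|\le C\lambda^{-s}$.

Let $u$ be a unit vector in this span, with $\lambda\ge1$. Then $\|u^{(2sj)}\|\le\lambda^{2sj}$ for all $j\ge0$. Apply the Sobolev inequality
$$\max_{i<2s}\|h^{(i)}\|_\infty\lesssim\|h\|+\|h^{(2s)}\|$$
to $h=u^{(2sj)}$. This gives $\|u^{(k)}\|_\infty\lesssim\lambda^{k+2s}$ for all $k$. By Taylor's formula,
$$|u(z)|\lesssim\lambda^{2s}e^{\lambda|z-x|}\qquad(x\in I,\ z\in\mathbb C).$$

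As $b<R$, for small $t$ we have $\int u\,d\sigma=(2\pi i)^{-1}\oint_{G=t}uZF\,dz$. In the notation of Lemma 3, $|z-x|=tv(x)+O(t^2)$. Hence
$$(\mathbb E\|Q_\lambda\sigma\|^2)^{1/2}\lesssim\lambda^{2s}\max_{x\in I}\exp\Big(t\lambda\big(v(x)+O(t)\big)-\frac{t\Lambda_n}{\sqrt{q(x)+\varepsilon}}\Big).$$
Take $\lambda=(1-\delta)S_n$, and then $\varepsilon$ and $t$ small. The right side is exponentially small in $\Lambda_n$. So $Q_\lambda\hat\mu$ has risk at most $(1+o(1))C^2\lambda^{-2s}$. Letting $\delta\to0$ proves the upper bound in (ii).

## 4. Lower bounds

### 4.1 Two hypotheses

Given a density $f_0\in L^2$, write $\chi^2(g)=\sum_k\pi_g(k)^2/\pi_{f_0}(k)$.

**Lemma 4.** *Suppose $|g_n|\lesssim f_0$, $\|g_n\|\asymp1$ and $n\chi^2(g_n)\to0$. Let $0<\delta_n\to0$. Then*
$$f_\pm=f_0\pm\frac{\delta_n}{\|g_n\|}\Big(g_n-f_0\int g_n\Big)$$
*are densities for large $n$, and $\mathcal R_n(\{f_+,f_-\})\ge(1-o(1))\delta_n^2$.*

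*Proof.* By Cauchy–Schwarz, $(\int g_n)^2=(\sum_k\pi_{g_n}(k))^2\le\chi^2(g_n)\to0$. So $f_\pm$ are eventually densities, and $\|f_+-f_-\|\sim2\delta_n$.

We have $\chi^2(g_n-f_0\int g_n)=\chi^2(g_n)-(\int g_n)^2=o(1/n)$. The $\chi^2$-divergence of $\pi_{f_\pm}^{\otimes n}$ from $\pi_{f_0}^{\otimes n}$ is therefore $(1+o(1/n))^n-1\to0$. Consequently the measure $\min(\pi_{f_+}^{\otimes n},\pi_{f_-}^{\otimes n})$ has mass $1-o(1)$. Integrate against it the inequality
$$\|\hat f-f_+\|^2+\|\hat f-f_-\|^2\ge\tfrac12\|f_+-f_-\|^2 .\qquad∎$$

### 4.2 Undetectable oscillations

In the rest of Section 4, $f_0$ is either uniform or proportional to $1/Z$.

**Lemma 5.** *Fix $x_0\in(a,b)$ and $\varepsilon>0$. There exist an interval $I'=[a',b']\subset(a,b)$ with $x_0$ in its interior, a smooth function $\beta$ on $\mathbb R$ with $\beta'>0$, and integers $M_n\asymp\Lambda_n$, such that*
$$\Phi(\theta)=\beta\Big(\arccos\frac{2\theta-a'-b'}{b'-a'}\Big)$$
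*has the following properties.*

*(a) For large $n$, $\ M_n|\Phi'(x_0)|\le(1+\varepsilon)\Lambda_n/\big(v(x_0)\sqrt{q(x_0)}\big)$.*

*(b) For every fixed real polynomial $w$, the functions $g_n=Zw\sin(M_n\Phi)\mathbf 1_{I'}$ satisfy $|g_n|\lesssim f_0$ and $n\chi^2(g_n)\to0$.*

*Proof.* The bound $|g_n|\lesssim f_0$ holds for any choice, because $I'$ is a compact subset of $(a,b)$.

*Case (H2).* We use only $\Lambda_n\to\infty$ and the following consequence of Lemma 2:
$$n\sum_{k\ge(1+\eta)\Lambda_n}\pi_{\mathbf 1_I}(k)\to0\qquad\text{for every }\eta>0. \tag{7}$$
Take $\beta(\varphi)=\varphi$ and $M_n=\lceil(1+\varepsilon/2)\Lambda_n\rceil$. Since $|\Phi'(x_0)|=((x_0-a')(b'-x_0))^{-1/2}$, (a) holds if $I'$ is close to $I$.

We have $\int_0^\pi\cos^j\varphi\,\sin(M\varphi)\sin\varphi\,d\varphi=0$ for $j<M-1$. Thus $\pi_{g_n}(k)=0$ for $k<M_n-1-\deg w$. For the other $k$, the bounds $|g_n|\lesssim f_0\lesssim1$ give $\pi_{g_n}(k)^2/\pi_{f_0}(k)\lesssim\pi_{\mathbf 1_I}(k)$. Now (7) gives (b).

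*Case (H1).* Take $I'$ close to $I$, and $\rho\in(b',\sqrt{bR})$ close to $\sqrt{bR}$. In this proof, $J,\zeta,U,q_\rho,A_\rho$ and $I^*$ refer to $I'$ instead of $I$. Write $x_0=J(i\varphi_0)$ with $0<\varphi_0<\pi$.

As a function of $\zeta$, $U$ is superharmonic in the unit disc and vanishes on its boundary. It is harmonic off the compact segment $\zeta(I^*)\subset(0,1)$. By the Riesz decomposition theorem, there is a finite positive measure $\nu$ on this segment with
$$U=\int\log\Big|\frac{1-y\zeta}{\zeta-y}\Big|\,d\nu(y).$$
Taking the radial derivative and using (4) gives
$$\int\frac{1-y^2}{|e^{i\varphi_0}-y|^2}\,d\nu(y)=\frac{A_\rho}{\sqrt{q_\rho(x_0)}} .$$

Approximate $\nu$ weakly, as $j\to\infty$, by finite sums $j^{-1}\sum_l\delta_{c_l}$ with points $c_l$ on the segment. Define
$$B(\zeta)=\prod_l\frac{\zeta-c_l}{1-c_l\zeta},\qquad B(e^{i\varphi})=e^{i\beta(\varphi)},\qquad h=\min_{|z|=\rho}\big(-\log|B(\zeta(z))|\big),$$
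with $\beta$ continuous and $\beta(0)=0$. Then $\beta$ is smooth and odd, and
$$\beta'(\varphi)=\sum_l\frac{1-c_l^2}{|e^{i\varphi}-c_l|^2}>0 .$$

The circle $|z|=\rho$ is disjoint from $I^*$, so $-j^{-1}\log|B|\to U=1/2$ uniformly on it. Therefore
$$\frac hj\to\frac12,\qquad\frac{\beta'(\varphi_0)}j\to\frac{A_\rho}{\sqrt{q_\rho(x_0)}} .$$
By choosing first $I'$ and $\rho$, and then $j$, we can make $|\Phi'(x_0)|/(2h)$ arbitrarily close to $A/(v(x_0)\sqrt{q(x_0)})$. For a sufficiently close choice, now fixed, (a) holds with
$$M_n=\big\lceil(1+\varepsilon/2)(\log n)/(2h)\big\rceil .$$

The function $B(\zeta(z))^{M_n}$ is bounded and holomorphic off $I'$. Its boundary values on the two sides of $I'$ are $e^{\pm iM_n\Phi}$. Collapsing the circle $|z|=\rho$ onto $I'$ gives, for every $k\ge0$,
$$\Big|\int_{I'}\theta^k\sin(M_n\Phi)\,d\theta\Big|=\frac12\Big|\oint_{|z|=\rho}z^kB(\zeta(z))^{M_n}\,dz\Big|\le\pi\rho^{k+1}e^{-M_nh}.$$
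Hence $|\pi_{g_n}(k)|\lesssim a_k\rho^ke^{-M_nh}$.

Choose $b_1\in(\rho^2/R,b)$. Since $\pi_{f_0}(k)\gtrsim a_kb_1^k$ and $\rho^2/b_1<R$,
$$\chi^2(g_n)\lesssim n^{-1-\varepsilon/2}\sum_ka_k(\rho^2/b_1)^k=o(1/n).\qquad∎$$

### 4.3 Localization

Fix an integer $s\ge1$. In Lemma 5 take
$$w=w_j=\big((\theta-a')(b'-\theta)\big)^{2s+1}\Big(1-\frac{(\theta-x_0)^2}{(b-a)^2}\Big)^j .$$
For $l\ge1$ we have $|\Phi^{(l)}(\theta)|\lesssim\operatorname{dist}(\theta,\partial I')^{-l}$. So for fixed $j$, for $Y\in\{Z,Z^2\}$ and for $l\le2s$,
$$(Yw\sin M\Phi)^{(l)}=Yw\,(M\Phi')^l\sin(M\Phi+l\pi/2)+O(M^{l-1})$$
uniformly on $I'$. These derivatives vanish at $\partial I'$, so $g_n$ and $Zg_n$ belong to $C_c^{2s}(a,b)$.

Since $\Phi'\ne0$, the Riemann–Lebesgue lemma shows that $\sin^2(M\Phi+l\pi/2)\to1/2$ weakly as $M\to\infty$. In particular $\|g_n\|^2\to\frac12\int_{I'}Z^2w^2>0$, so Lemma 4 applies.

Let $\mathcal Lu=-(v^2u')'$ be the Legendre operator of $I$. The same expansion gives, as $n\to\infty$,
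$$\frac{\|g_n^{(s)}\|^2}{M_n^{2s}\|g_n\|^2}\to\frac{\int_{I'} Z^2w^2(\Phi')^{2s}}{\int_{I'} Z^2w^2},\qquad
\frac{\|\mathcal L^s(Zg_n)\|^2}{M_n^{4s}\|g_n\|^2}\to\frac{\int_{I'} Z^4w^2(v\Phi')^{4s}}{\int_{I'} Z^2w^2}. \tag{8}$$
The functions $w_0(\Phi')^l$, $l\le 2s$, are continuous on $I'$, and the last factor of $w_j$ concentrates at $x_0$. So, as $j\to\infty$, the two limits in (8) tend respectively to
$$\Phi'(x_0)^{2s}\qquad\text{and}\qquad Z(x_0)^2\big(v(x_0)\Phi'(x_0)\big)^{4s}. \tag{9}$$

**Lower bound in Theorem 1(ii).** Let $f_0$ be uniform, and let $x_0$ maximize $v\sqrt q$. For a large fixed $j$, Lemma 5(a), (8) and (9) give, for large $n$,
$$\|g_n^{(s)}\|\le\big((1+\varepsilon)^2S_n\big)^s\|g_n\| .$$
With $\delta_n=C((1+\varepsilon)^2S_n)^{-s}$, the densities $f_\pm$ of Lemma 4 lie in $\mathcal W(s,C)$. Apply that lemma and let $\varepsilon\to0$.

**Lower bound in Theorem 1(i).** Let $f_0\propto1/Z$, so that $f_0\in V_1$. Fix $x_0$ and $\varepsilon$, and choose $s$ with $2s\ge\alpha$ and $Z(x_0)<(1+\varepsilon)^{2s}$. Put
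$$T_n=(1+\varepsilon)^2\Lambda_n/\sqrt{q(x_0)}.$$
For a large fixed $j$, Lemma 5(a), (8) and (9) give $\|\mathcal L^s(Zg_n)\|\le T_n^{2s}\|g_n\|$ for large $n$.

The Legendre polynomial of degree $k$ is an eigenfunction of $\mathcal L$ with eigenvalue $k(k+1)$. Using $Z\ge1$ and integration by parts, for $m\ge1$ we get
$$\operatorname{dist}(g_n,V_m)\le\inf_{\deg p<m}\|Zg_n-p\|\le m^{-2s}\|\mathcal L^s(Zg_n)\|\le(T_n/m)^{2s}\|g_n\| .$$
This distance is also at most $\|g_n\|$. Since $\min(1,T/m)\le(T+1)/(m+1)$ and $2s\ge\alpha$, it follows, with $V_0=\{0\}$, that
$$\operatorname{dist}(g_n,V_m)\le\Big(\frac{T_n+1}{m+1}\Big)^\alpha\|g_n\|\qquad(m\ge0). \tag{10}$$
With $\delta_n=C(T_n+1)^{-\alpha}$, the densities $f_\pm$ lie in $\mathcal C(\alpha,C,r)$. Apply Lemma 4, then let $\varepsilon\to0$ and $x_0\downarrow a$. This completes the proof of Theorem 1. ∎

**Proof of Theorem 4.** Condition (7) holds with $\Lambda_n=m_n'$. The proof just given, with $q\equiv1$ and the first case of Lemma 5, yields the stated lower bound.

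Part (c) of [RR, Theorem 3] concerns the densities in a ball of radius $C>(b-a)^{-1/2}$ for a norm defined by weighted moduli of smoothness. By [RR, Proposition 7], this norm is equivalent to $\sup_{m\ge0}(m+1)^\alpha\operatorname{dist}(f,V_m)$ for every $\alpha>0$. By [RR, Lemma 3], the uniform density has norm $(b-a)^{-1/2}$.

Take $f_0$ uniform and $\delta_n=c(T_n+1)^{-\alpha}$, with $c>0$ small. By (10), $f_\pm$ lie in the ball, so the minimax risk is $\gtrsim(m_n')^{-2\alpha}$. This is the lower bound needed in part (c). Its upper bound is already proved in [RR] for all $\alpha>0$. ∎

## 5. Proof of Theorem 2

Let $\rho=\sqrt{bR}$. By (2), the maximum of $G$ on $|z|=\rho$ is $G(-\rho)=1/(2\kappa_0)$. The risk of $\hat f_{m,n}$ is
$$\operatorname{dist}(f,V_m)^2+\mathcal V_m(f)/n,$$
where $\mathcal V_m(f)$ is the integrated variance for one observation.

*Upper bound on the variance.* Under (H1), $b^k/a_k=\rho^{2k}e^{o(m)}$ uniformly in $k<m$. For a unit vector $p/Z\in V_m$, the variance of (1) for one observation is at most
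$$\sum_kp_k^2\frac{b^k}{a_k}\le e^{o(m)}\max_{|z|=\rho}|p(z)|^2\le e^{m/\kappa_0+o(m)},$$
by Parseval's identity and (3). Summing over an orthonormal basis gives $\mathcal V_m(f)\le e^{m/\kappa_0+o(m)}$ for all $f$.

*Lower bound on the variance.* Take $f_0\propto1/Z$, which belongs to the class. Then $\pi_{f_0}(k)/a_k^2=\rho^{2k}e^{o(m)}$ uniformly in $k<m$. Let $p$ be the Chebyshev polynomial of $I$ of degree $m-1$, so $|p|\le1$ on $I$ and $|p(-\rho)|=\cosh((m-1)G(-\rho))$. The variance of (1) for one observation is at least
$$e^{o(m)}\sum_kp_k^2\rho^{2k}-1\ge e^{o(m)}\frac{p(-\rho)^2}m-1=e^{m/\kappa_0+o(m)}.$$
As $\|p/Z\|^2\le b-a$, we get $\mathcal V_m(f_0)\ge e^{m/\kappa_0+o(m)}$.

*Bias.* The supremum of $\operatorname{dist}(f,V_m)^2$ over the class is asymptotic to $C^2m^{-2\alpha}$. Along $m=m_n$, this follows from the definition of the class and Theorem 1(i) and (iii). It extends to all $m$ by monotonicity, since $m_{n+1}/m_n\to1$.

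Thus for $m=\lfloor(1-\delta)\kappa_0\log n\rfloor$ the variance is negligible. For $m\ge(1+\delta)\kappa_0\log n$ the maximal risk tends to infinity. For all smaller $m$ the maximal squared bias is at least $(1-o(1))C^2((1+\delta)\kappa_0\log n)^{-2\alpha}$. Letting $\delta\to0$ proves the asymptotic formula.

*Comparison of the constants.* The function $U-\kappa_0G$ is harmonic on $\{|z|<\rho\}\setminus I$ and vanishes on $I$. It is nonnegative on the circle and positive at $z=\rho$, so it is positive inside. Apply Hopf's lemma in the $\zeta$-plane at $\zeta=-1$, which corresponds to $z=a$. By (4) the inward derivative there is $\kappa-\kappa_0$. Hence $\kappa>\kappa_0$.

Finally, as $b\uparrow R$,
$$\kappa\to\frac1{\pi\sqrt{1+a/R}},\qquad \frac1{\kappa_0}\to2\operatorname{arcosh}\frac{3R+a}{R-a}.$$
Letting $a\uparrow R$ shows that $\kappa/\kappa_0$ is unbounded. ∎

## 6. Proof of Theorem 3

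The Laguerre functions $\ell_j(\theta)=\sqrt2L_j(2\theta)e^{-\theta}$ form an orthonormal basis of $L^2(0,\infty)$, and those with $j<m$ span $V_m$. They satisfy $|\ell_j|\le\sqrt2$ and
$$\sum_j\ell_j(\theta)\zeta^j=\frac{\sqrt2}{1-\zeta}\,e^{-\theta(1+\zeta)/(1-\zeta)}\qquad(|\zeta|<1). \tag{11}$$
Also $\mathcal D\ell_j=(j+\frac12)\ell_j$, where $\mathcal Du=\frac12(-(\theta u')'+\theta u)$.

**Upper bound.** Use the $\ell^2$ minimum distance estimator $\hat\mu$, as in the case $b=R$. Put $\sigma=\hat\mu-f\,d\theta$ and $\Delta=\|\pi_\sigma\|_{\ell^2}$. As in (5), $\mathbb E\Delta^2\le9/n$.

For $\operatorname{Re}z>0$ let $\Psi(z)=\int e^{-\theta/z}\,d\sigma(\theta)$, so that $|\Psi|\le2$. Fix $\tau>1/2$. For $\operatorname{Re}z\ge\tau$, Cauchy–Schwarz gives
$$|\Psi(z)|=\Big|\sum_k\pi_\sigma(k)(1-1/z)^k\Big|\le\frac{\Delta|z|}{\sqrt{2\tau-1}}.$$
Apply the three lines theorem to $\Psi(z)/(1+z)$ on $0<\operatorname{Re}z<\tau$, followed by Jensen's inequality. For all $\operatorname{Re}z>0$ we obtain
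$$(\mathbb E|\Psi(z)|^2)^{1/2}\lesssim|1+z|\,n^{-\min(\operatorname{Re}z,\tau)/(2\tau)}.$$

On $|\zeta|=e^{-t}$, the point $z=(1-\zeta)/(1+\zeta)$ has real part at least $\tanh(t/2)$. For small fixed $t$, (11) and Cauchy's formula therefore give, uniformly in $j$,
$$\Big(\mathbb E\Big|\int\ell_j\,d\sigma\Big|^2\Big)^{1/2}\lesssim e^{jt}\,n^{-\tanh(t/2)/(2\tau)}.$$

Let $m=\lfloor\frac12(1-\delta)\log n\rfloor$. If $\tau$ is close to $1/2$ and $t$ is small, then $\mathbb E\|P_m\sigma\|^2\lesssim n^{-c}$ for some $c>0$. So $P_m\hat\mu$ has risk at most $(1+o(1))C^2m^{-2\alpha}$. Let $\delta\to0$.

**Lower bound.** Fix $\eta\in(0,1)$ and an integer $s\ge\alpha$. Put $\lambda=(1+2\eta)\log n$ and
$$g_n(\theta)=\theta^se^{-\eta\theta}\sin(2\sqrt{\lambda\theta}),\qquad f_0=(1-c)e^{-\theta}+cf_1,$$
where $f_1$ is the density proportional to $\theta^se^{-\eta\theta}$. We have $e^{-\theta}\in V_1$ and $\operatorname{dist}(f_1,V_m)\le m^{-s}\|\mathcal D^sf_1\|$. So we may fix $c\in(0,1)$ such that
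$$\operatorname{dist}(f_0,V_m)\le\tfrac12\eta C(m+1)^{-\alpha}\qquad(m\ge1). \tag{12}$$
Then $|g_n|\lesssim f_0$, $\|g_n\|\asymp1$ and $\pi_{f_0}(k)\gtrsim(1+\eta)^{-k}$.

The Laplace transform of $\sin(2\sqrt{\lambda\theta})$ is $\sqrt{\pi\lambda}\,p^{-3/2}e^{-\lambda/p}$. Hence
$$\sum_k\pi_{g_n}(k)z^k=(-\partial_p)^s\big[\sqrt{\pi\lambda}\,p^{-3/2}e^{-\lambda/p}\big]_{p=1+\eta-z}.$$
Fix $\rho\in(\sqrt{1+\eta},1+\eta)$. On $|z|=\rho$, the number $p$ stays away from $0$ and $\operatorname{Re}(1/p)\ge1/(2+2\eta)$. Cauchy's estimates give
$$\chi^2(g_n)\lesssim\lambda^{2s+1}e^{-\lambda/(1+\eta)}\sum_k\Big(\frac{1+\eta}{\rho^2}\Big)^k=o(1/n).$$

It remains to check smoothness. Direct differentiation gives
$$\mathcal D\big(ue^{2i\sqrt{\lambda\theta}}\big)=e^{2i\sqrt{\lambda\theta}}\Big[\frac\lambda2u-i\sqrt\lambda\Big(\sqrt\theta\,u'+\frac u{4\sqrt\theta}\Big)+\mathcal Du\Big].$$
Start from $u=\theta^se^{-\eta\theta}$. Each application lowers the order of vanishing at $0$ by at most one. Therefore $s$ integrations by parts against $\ell_j$ produce no boundary terms, and
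$$\mathcal D^sg_n=(\lambda/2)^sg_n+O_{L^2}(\lambda^{s-1/2}).$$
It follows that $\operatorname{dist}(g_n,V_m)\le(T_n/m)^s\|g_n\|$ for some $T_n\sim\lambda/2$. So (10) holds.

Take $\delta_n=(1-\eta)C(T_n+1)^{-\alpha}$. By (10) and (12), the densities $f_\pm$ of Lemma 4 lie in $\mathcal C(\alpha,C,r)$ for large $n$. The proof of that lemma applies unchanged on the half-line, and gives
$$\mathcal R_n(\mathcal C(\alpha,C,r))\ge(1-o(1))(1-\eta)^2C^2\big((\tfrac12+\eta)\log n\big)^{-2\alpha}.$$
Let $\eta\to0$. ∎

## References

[BT] C. Butucea and A. B. Tsybakov, Sharp optimality in density deconvolution with dominating bias, I and II. *Theory Probab. Appl.* 52 (2008).

[CG] F. Comte and V. Genon-Catalot, Adaptive Laguerre density estimation for mixed Poisson models. *Electron. J. Statist.* 9 (2015), 1113–1149.

[FM] S. D. Fisher and C. A. Micchelli, The $n$-width of sets of analytic functions. *Duke Math. J.* 47 (1980), 789–801.

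[H] N. W. Hengartner, Adaptive demixing in Poisson mixture models. *Ann. Statist.* 25 (1997), 917–928.

[LK] J. Lee and E. H. Kennedy, Minimax rates for learning smooth populations of parameters. arXiv:2610.04135 (2026).

[LZ] W.-L. Loh and C.-H. Zhang, Global properties of kernel estimators for mixing densities in discrete exponential family models. *Statist. Sinica* 6 (1996), 561–578.

[PSW] Y. Polyanskiy, A. T. Suresh and Y. Wu, Sample complexity of population recovery. *Proc. COLT* (2017).

[Ra] T. Ransford, *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.

[ReR] T. Rebafka and F. Roueff, Nonparametric estimation of the mixing density using polynomials. *Math. Methods Statist.* 24 (2015); arXiv:1002.4516.

[RR] F. Roueff and T. Rydén, Nonparametric estimation of mixing densities for discrete distributions. *Ann. Statist.* 33 (2005), 2066–2108; arXiv:math/0602217.
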